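# Novikov series and the Witten Laplacian without a growth hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burghelea and Haller recovered the counts of instantons and closed trajectories of a vector field from the Witten Laplacian, under exponential growth hypotheses which they conjectured to be automatic. We prove that their formulas hold without any growth hypothesis as asymptotic expansions to all exponential orders. They hold exactly under exponential growth alone, and this property is $C^\infty$-dense. It is not automatic: in every dimension $n\ge4$ the instanton counts can be an arbitrary integer sequence, and both counting series can diverge everywhere.

## 1. Setting and results

Let $M$ be a closed connected manifold of dimension $n\ge2$. Everything is $C^\infty$. All zeros of vector fields are of *Morse type*: $X=u\partial_u-v\partial_v$ in coordinates $(u,v)\in\mathbb R^q\times\mathbb R^{n-q}$, where $q$ is the index. Write $\mathcal X$ for the set of zeros, and $W^-_x$, $W^+_x$ for the unstable and stable manifolds.

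A closed form $\omega$ is *Lyapunov* for $X$ if $X=-\operatorname{grad}\omega$ for some metric. Equivalently, this holds near $\mathcal X$ and $\omega(X)<0$ elsewhere. Lyapunov classes form an open cone in $H^1(M;\mathbb R)$ [BH04, §3]. Call $(X,\omega)$ *admissible* if $\omega$ is Lyapunov, all $W_x^-$ and $W_y^+$ are transverse, and all closed trajectories are nondegenerate.

Let $h_x\le0$ be the primitive of $\omega$ on $W_x^-$ that vanishes at $x$. The field has *exponential growth* (EG) if $\operatorname{Vol}\{h_x\ge-L\}\le Ce^{CL}$ for all $x$ and $L\geq 0$. By [BH04, §3.2] this is equivalent to the original definition.

**Counting series.** Let $\mathcal D$ be the field of formal Dirichlet series $A=\sum a_je^{-\lambda_jt}$ with $a_j\in\mathbb R$ and $\lambda_j\to+\infty$. Let $A^{\le L}(t)$ be the finite sum over $\lambda_j\le L$. An admissible pair defines elements of $\mathcal D$,
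$$I_{x,y}=\sum_{\sigma:x\to y}\epsilon(\sigma)e^{t\omega(\sigma)},\qquad Z_X=\sum_{\sigma\text{ closed}}\frac{\epsilon(\sigma)}{p(\sigma)}e^{t\omega(\sigma)} .$$
The first sum is over *instantons*, the trajectories from $x$ to $y$ when $\operatorname{ind}x=\operatorname{ind}y+1$. Their signs come from orientations of the unstable manifolds. In the second sum, $p$ is the multiplicity and $\epsilon=\operatorname{sign}\det(1-\text{linearized return map})$.

**Spectral quantities.** Fix any metric $g$. Let $\Delta_t$ be the Laplacian of $d_t=d+t\omega\wedge$, and let $\Omega_{\rm sm}$ be the span of its eigenforms with eigenvalue at most $1$. Put
$$\log T_{\rm la}(t)=\tfrac12\sum_q(-1)^{q+1}q\log\det\bigl(\Delta^q_t|\Omega_{\rm sm}^\perp\bigr).$$
For a form $a$ of degree $\operatorname{ind}x$, set
$$\operatorname{Int}^La\,(x)=\int_{\{h_x\ge-L\}}e^{th_x}a ,\qquad J^L=\operatorname{Int}^L|\Omega_{\rm sm}:\Omega_{\rm sm}\to\mathbb R^{\mathcal X}.$$
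Let $\Psi_g$ and $E_g$ be the Mathai–Quillen and Euler forms, normalized as in [BH04, §5]. Choose $f$ with $df=\omega$ near $\mathcal X$, and put
$$R_X=\int_M(\omega-df)\wedge(-X)^*\Psi_g-\int_MfE_g+\sum_x(-1)^{\operatorname{ind}x}f(x).$$
When $J^L$ is invertible, define
$$D^L(t)=J^Ld_t(J^L)^{-1},\qquad \Theta^L(t)=\log T_{\rm la}(t)+\sum_q(-1)^q\log|\det J^{L}_q|+tR_X ,$$
with determinants taken in orthonormal bases.

For $L=\infty$ these are the functions in Theorems 3 and 4 of [BH04], up to sign conventions. Our signs are fixed by the example $M=\mathbb R/\mathbb Z$, $X=\partial_\theta$, $\omega=-d\theta$. There $T_{\rm la}=2\sinh(t/2)$, $R_X=-\frac12$, and $\Theta=\log(1-e^{-t})=-Z_X$.

### Previous results

To my knowledge, the best previous results are the following.

- Under EG, Burghelea and Haller proved that $I_{x,y}$ converges to $D^\infty(t)_{xy}$ for large $t$ [BH04, BH08].
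- They proved the corresponding formula for $Z_X$ under EG together with an additional hypothesis. This is either *strong* exponential growth, or acyclicity of a twisted de Rham complex ([BH04] also indicates a freeness condition). Conjecture 2 of [BH08] says that EG suffices.
- Pajitnov proved that the instanton series are $C^0$-generically rational, and that unsigned instanton counts grow at most exponentially on a $C^0$-dense set [P1, P2]. These are $C^0$ versions of conjectures of Novikov and Arnold.
- Admissible fields with EG are $C^0$-dense [BH08]. Conjecture 1 of [BH08] asks for $C^1$-density.
- The exponential growth conjecture [BH04, §3.2] says that EG follows from the Lyapunov and transversality conditions. It is proved there for $n=2$.

### New results

**Theorem A.** *Let $(X,\omega)$ be admissible.*

1. *Fix $0<L<\infty$. Then $J^L$ is invertible for large $t$, and for every $\varepsilon>0$, as $t\to\infty$,*
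$$D^L(t)_{xy}=I_{x,y}^{\le L}(t)+O(e^{-(L-\varepsilon)t}),\qquad \Theta^L(t)=-Z_X^{\le L}(t)+O(e^{-(L-\varepsilon)t}).$$
2. *If $X$ has EG, then for large $t$ the series $Z_X$ converges absolutely and $\Theta^\infty(t)=-Z_X(t)$.*

Part 1 recovers every coefficient of both series with no growth hypothesis. Part 2 proves Conjecture 2 of [BH08].

**Theorem B.** *Let $\omega$ be Lyapunov for $X$. Every $C^\infty$-neighbourhood of $X$ contains a field $X'$, equal to $X$ near $\mathcal X$, such that $(X',\omega)$ is admissible and has EG. Moreover, $X'$ has at most $Ce^{CL}$ instantons and closed trajectories with $-\omega(\sigma)\le L$, counted without signs.*

This proves Conjecture 1 of [BH08], with $C^\infty$ in place of $C^1$.

**Theorem C.** *Let $n\ge4$.*

1. *For every $M$ and every nonzero $\xi\in H^1(M;\mathbb R)$ there is $\ell>0$ with the following property. For every integer sequence $(a_k)_{k\ge1}$ there are an admissible pair with $[\omega]=\xi$, zeros $x,z$, and a constant $c_0$ such that*
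$$I_{x,z}=\sum_{k\ge1}a_ke^{-(c_0+k\ell)t}.$$
2. *On $T^n$ there is an admissible pair for which $Z_X$ diverges for every $t$.*

Since EG implies convergence of $I_{x,z}$, the choice $a_k=k!$ disproves the conjecture of [BH04]. Thus neither expansion in Theorem A(1) converges in general. We do not decide that conjecture for $n=3$, or Novikov's conjecture for analytic or Baire-generic fields.

## 2. Known facts used for Theorem A

For a quasi-isomorphism $\phi$ of finite based complexes over a field, let $\tau(\phi)$ be the torsion of its mapping cone, defined up to sign. We normalize it so that $\tau(\phi)=\prod_q(\det\phi_q)^{(-1)^q}$ for isomorphisms. It is multiplicative and homotopy invariant. It is an alternating product of minors of the cone's differentials, for any complementary choice of rows and columns for which these minors are nonzero [Tu, §2].

**(F1) Completion** [BH04, §§2, 4; BH08]. Each $W_x^-$ is the interior of a manifold with corners whose codimension-one faces are $\mathcal T(x,y)\times W_y^-$. Here $\mathcal T(x,y)$ is the space of trajectories from $x$ to $y$. The map to $M$ and the function $h_x$ extend smoothly, and the extension of $h_x$ is proper.

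The matrix $\delta=(I_{x,y})$ makes $C(X)=\mathcal D^{\mathcal X}$ a cochain complex. Under EG, for large $t$, both $\delta$ and $\operatorname{Int}^\infty$ converge absolutely, and $\operatorname{Int}^\infty$ is a chain map.

**(F2) Small spectrum** [BH04, Theorem 1]. For large $t$, $\dim\Omega^q_{\rm sm}$ is the number of zeros of index $q$.

Now fix a Morse–Smale negative gradient $X_0$ of a Morse function. Define $(C(X_0),\delta_0)$, $R_{X_0}$ and the untruncated integration $\operatorname{Int}_0$ using the same form $\omega$. The entries of $\delta_0$ are finite sums. Evaluating them at $t$ gives a real complex $C(X_0)_t$.

**(F3) Bismut–Zhang** [BZ]. The map $\operatorname{Int}_0$ is a quasi-isomorphism to $C(X_0)_t$, and
$$T_{\rm la}(t)\,\bigl|\tau(\operatorname{Int}_0|\Omega_{\rm sm})\bigr|=e^{-tR_{X_0}}.$$

**(F4) Torsion and closed trajectories** ([HL, Hu, P3, Sch]; for this formulation see [BH04, §§5, 6.1, 6.3]). There is a transverse continuation field on $M\times[-1,1]$, flowing from $X$ at the top to $X_0$ at the bottom, with Lyapunov class $[\omega]$. Its unstable manifolds have completions as in (F1), with an additional face in the top boundary. Counting its instantons defines a quasi-isomorphism $U:C(X_0)\to C(X)$, and
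$$\tau(U)=\pm e^{t(R_{X_0}-R_X)}\exp(-Z_X)\quad\text{in }\mathcal D .$$
This formal identity requires neither growth nor acyclicity.

## 3. Proof of Theorem A

In [BH04], strong exponential growth is used to make $U$ converge. We replace $U$ by a homotopic map defined by integration over the unstable manifolds of $X$ alone.

Write $O^*(e^{-\lambda t})$ for a quantity that is $O(e^{-(\lambda-\varepsilon)t})$ for every $\varepsilon>0$. Say that a function *agrees with $A\in\mathcal D$ to order $\lambda$* if it equals $A^{\le\lambda}(t)+O^*(e^{-\lambda t})$.

### Step 1. Truncated integration

Let $P$ be the orthogonal projection onto $\Omega_{\rm sm}$, and let $K=d_t^*\Delta_t^{-1}(1-P)$. Then
$$1-P=d_tK+Kd_t.\tag{1}$$
Both $P$ and $K$ commute with $\Delta_t$ and have $L^2$-norm at most $1$. The operator $\Delta_t-\Delta_0$ has order zero and is polynomial in $t$. By elliptic estimates, $P$ and $K$ are therefore polynomially bounded in $t$ as maps $C^r\to C^1$, for a fixed large $r$. Likewise, the $C^1$-norm on $\Omega_{\rm sm}$ is at most a polynomial in $t$ times the $L^2$-norm.

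By (F1), the sets $\{h_x\ge-L\}$ have finite volume. Hence for $L<L'<\infty$,
$$|\operatorname{Int}^La|\le C\|a\|_{C^0},\qquad|\operatorname{Int}^{L'}a-\operatorname{Int}^La|\le Ce^{-Lt}\|a\|_{C^0}.\tag{2}$$
Under EG this also holds for $L'=\infty$ and large $t$.

Apply Stokes' theorem to $\chi(h_x)e^{th_x}a$, where $\chi=1$ on $[-L,0]$ and $\chi=0$ below $-L-1$. For degree reasons, only the instanton faces contribute. All errors caused by the cutoff lie in a fixed compact set on which the weight is at most $e^{-Lt}$. Thus
$$|\operatorname{Int}^Ld_ta-\delta^{\le L}\operatorname{Int}^La|\le Cte^{-Lt}\|a\|_{C^1}.\tag{3}$$

**Lemma 1.** *For large $t$, $J^L$ is invertible and $\|(J^L)^{-1}\|=O^*(1)$. Under EG this includes $L=\infty$.*

*Proof.* Use disjoint Morse charts. In the chart at $y$, let $h$ be the primitive of $\omega$ with $h(y)=0$, and let $\chi(v)$ be a cutoff equal to $1$ near $0$. Choose $0<c<L$ so small that, for each $y$, the disc $\{h_y\ge-c\}$ lies in its chart and $h\ge2c$ on $\{u=0\}\cap\operatorname{supp}d\chi$. In particular $\delta^{\le c}=0$.

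Given $0<\varepsilon<c$, choose a top-degree form $\vartheta(u)$ of integral $1$, supported very near $0$. Put $b_y=e^{-th}\chi(v)\vartheta(u)$. We may arrange that $h\ge-\varepsilon$ on $\operatorname{supp}b_y$, and that $h\ge c$ on the support of $d_tb_y=e^{-th}d\chi\wedge\vartheta$.

Now $\operatorname{Int}^cb_y$ is the basis vector $E_y$. Apply (1), then (3) at level $c$, then (2). This gives, for some $N$,
$$J^LPb_y=E_y+O(t^Ne^{(\varepsilon-c)t}),\qquad\|Pb_y\|_{L^2}=O(e^{\varepsilon t}).$$
The lemma follows from (F2). ∎

Lemma 1 and (3) give the first formula of Theorem A:
$$D^L=\delta^{\le L}+O^*(e^{-Lt}).\tag{4}$$

### Step 2. Replacing the continuation map

Let $\pi:\tilde M\to M$ be the covering with group $\Gamma=H_1(M)/\ker[\omega]$, and write $\pi^*\omega=d\tilde h$. For a compactly supported form $\beta$ on $\tilde M$, put
$$\beta_t=\pi_*(e^{-t\tilde h}\beta),\qquad \mathcal I_X\beta\,(x)=\sum_{\tilde x\in\pi^{-1}x}\Bigl(\int_{W^-_{\tilde x}}\beta\Bigr)e^{-t\tilde h(\tilde x)}.$$
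(Compare [HM].) Then $d_t\beta_t=(d\beta)_t$, and properness in (F1) shows that $\mathcal I_X\beta\in C(X)$.

Unfolding the integral shows that $\operatorname{Int}^L\beta_t$ agrees with $\mathcal I_X\beta$ to order $L-C$, where $C$ depends only on $\operatorname{supp}\beta$. Under EG, the same unfolding shows that $\mathcal I_X\beta$ converges absolutely to $\operatorname{Int}^\infty\beta_t$ for large $t$.

Define $\mathcal H\beta(x)$ by the same series, integrating the pullback of $\beta$ over the unstable manifold of $(\tilde x,1)$ for the continuation field. Each coefficient is the integral of a compactly supported form on a manifold with corners. So Stokes' theorem applies to each coefficient separately. The faces are the top face $W_{\tilde x}^-$, those broken at a top zero, and those broken at a bottom zero. With the usual orientation signs we get
$$\mathcal I_Xd=\delta\mathcal I_X,\qquad \mathcal I_X-U\mathcal I_{X_0}=\delta\mathcal H+\mathcal Hd.\tag{5}$$
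These maps are linear over $\mathbb R[\Gamma]$, embedded in $\mathcal D$ by $\gamma\mapsto e^{-t\omega(\gamma)}$.

Let $C_c$ be the Morse complex of finitely supported functions on the lifted zeros of $X_0$. Integration $\Omega_c(\tilde M)\to C_c$ is a surjective quasi-isomorphism, by de Rham's theorem with compact supports for the decomposition into unstable cells. Since $C_c$ is a bounded complex of free $\mathbb R[\Gamma]$-modules, this map has an $\mathbb R[\Gamma]$-linear chain section $W$.

For a zero $y$ of $X_0$ and any lift $\tilde y$, define
$$W_tE_y=e^{t\tilde h(\tilde y)}(WE_{\tilde y})_t,\qquad \Phi E_y=e^{t\tilde h(\tilde y)}\mathcal I_X(WE_{\tilde y}).$$
Then $W_t:C(X_0)_t\to(\Omega(M),d_t)$ is a chain map with $\operatorname{Int}_0W_t=1$ and $C^r$-norm $O(e^{Ct})$. By (5), the $\mathcal D$-linear chain map $\Phi:C(X_0)\to C(X)$ is homotopic to $U$.

Choose nonzero minors $m_i$ that compute $\tau(\Phi)$. Write $m_i=c_ie^{-\lambda_it}(1+r_i)$, where $r_i$ has only positive exponents. Comparing with (F4) gives
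$$\prod_i(c_ie^{-\lambda_it})^{\pm1}=\pm e^{t(R_{X_0}-R_X)},\qquad \sum_i\pm\log(1+r_i)=-Z_X.\tag{6}$$

### Step 3. Comparing torsions

Give $\mathbb R^{\mathcal X}$ the differential $D^L$, so that $J^L$ is an isomorphism of complexes. Put $\kappa=\operatorname{Int}^LKW_t$ and
$$\Phi^L=J^LPW_t+D^L\kappa+\kappa\delta_0 .$$
This is a chain map homotopic to $J^LPW_t$. By (1), $PW_t$ is a homotopy inverse of $\operatorname{Int}_0|\Omega_{\rm sm}$. Multiplicativity of torsion and (F3) therefore give
$$\Theta^L(t)=\log|\tau(\Phi^L)|+t(R_X-R_{X_0}).\tag{7}$$
On the other hand, (1) gives
$$\Phi^L=\operatorname{Int}^LW_t+(D^L\operatorname{Int}^L-\operatorname{Int}^Ld_t)KW_t.\tag{8}$$

*Proof of part 1.* By (3), (4) and (8), the differential of the cone of $\Phi^L$ agrees with that of the cone of $\Phi$ to order $L-C$. Here and below, $C$ is independent of $L$. After increasing $C$, the same holds for the minors chosen in Step 2.

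For large $L$, these minors of the real cone are thus nonzero for large $t$, and they compute $\tau(\Phi^L)$. By (6) and (7), after a further increase of $C$, the function $\Theta^L$ agrees with $-Z_X$ to order $L-C$.

Now let $L>0$ be arbitrary, and choose a large $L'\ge L+C$. By (2) and Lemma 1,
$$J^{L'}(J^L)^{-1}=1+O^*(e^{-Lt}).$$
So $\Theta^L=\Theta^{L'}+O^*(e^{-Lt})$, which agrees with $-Z_X$ to order $L$.

*Proof of part 2.* Under EG, the entries of $\delta$ and $\Phi$ converge absolutely for large $t$. Hence so do the $r_i$. Their exponents are positive, so the sum of the absolute values of their terms is less than $1$ for large $t$. By (6), $Z_X$ converges absolutely.

For $L=\infty$ we have $D^\infty=\delta(t)$, and the last term of (8) vanishes. So $\Phi^\infty=\Phi(t)$, and (6) and (7) give $\Theta^\infty=-Z_X(t)$. ∎

**Remark.** Conjecture 2 of [BH08] is stated for complex closed forms $\eta$. That version follows from part 2 in two steps.

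First, openness of the Lyapunov cone gives
$$|\eta(\sigma)|\le C_\eta|\omega(\sigma)|\quad\text{for closed trajectories }\sigma.\tag{9}$$
Apply part 2 to a Lyapunov class that is injective on $H_1(M)/\text{torsion}$. With (9), this shows that the series grouped by homology classes converges absolutely at $\eta+t\omega$ for large $t$.

Second, by [BH08], both sides of the conjectured identity are holomorphic on a connected open subset of $H^1(M;\mathbb C)$, and are continuous along Lyapunov rays at the remaining points of their common domain. By part 2 they agree on the tail of every Lyapunov ray. These tails have positive measure in $H^1(M;\mathbb R)$, so the two sides agree everywhere.

## 4. Proof of Theorem B

We follow the idea of Artin and Mazur [AM] of approximating by Nash dynamics. A *Nash* manifold or map is one that is smooth and semialgebraic in Euclidean space; see [BCR] for the standard facts. There are two difficulties. The field must remain unchanged near its zeros, and infinitely many transversality conditions must be met by a single semialgebraic map.

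### 4.1. The return map

The Lyapunov cone contains an integral class. By [BH08, Proposition 2], there is thus a map $f:M\to\mathbb R/\mathbb Z$ that decreases along $X$ and equals $f(x)+(|v|^2-|u|^2)/2$ near each zero $x$. We may assume that its critical values are distinct.

Let $V$ be a nonempty finite union of regular levels, including levels just above and just below each critical value. Cutting along $V$ gives cobordisms with at most one zero each.

In such a piece, let $V^+$ be the top and $V^-$ the bottom. Let $S^+\subset V^+$ and $S^-\subset V^-$ be the stable and unstable spheres, which lie in the Morse chart. The flow defines a diffeomorphism
$$G:V^+\setminus S^+\to V^-\setminus S^-.$$
Together these maps form the partially defined return map $G$ of $V$.

For a diffeomorphism $\psi$ of $V$ close to the identity, we can alter $X$ in a collar just above $V$ to get a $C^\infty$-close field $X_\psi$. It has return map $\psi G$ and spheres $S^+$ and $\psi S^-$. On each piece it is the image of $X$ under a diffeomorphism, and $\omega$ remains Lyapunov.

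### 4.2. Making the passage by a zero semialgebraic

Let $\varphi_s(u,v)=(e^su,e^{-s}v)$. Call a smooth map $k:V^\pm\to\mathbb R^n$ *adapted* if near $S^\pm$ it has the form $k(p)=\varphi_{s(p)}(p)$ in Morse coordinates, with $s$ smooth.

For any smooth map $k$ from a closed Riemannian $(n-1)$-manifold to $\mathbb R^n$, put
$$\hat k(p,s)=\varphi_sk(p),\qquad A=d\hat k_{(p,0)},\qquad j_k(p)=\det(AA^*).$$
Replacing $k(p)$ by $\varphi_{s(p)}k(p)$ does not change the zero set of $j_k$. If $k$ is adapted, then $j_k>0$ near $S^\pm$.

We need a version of Tougeron's implicit function theorem.

**Lemma 2.** *If the smooth map $e$ is sufficiently $C^1$-small, then $(k+j_k^2e)(p)=\varphi_{s(p)}k(\psi p)$ for some smooth function $s$ and some diffeomorphism $\psi$.*

*Proof.* Put $B=A^*\operatorname{adj}(AA^*)$, so that $AB=j_k\cdot1$. Taylor's formula gives
$$\hat k\bigl(\exp_{(p,0)}(j_kBb)\bigr)=k(p)+j_k^2\,\bigl(b+Q(p,b)\bigr),$$
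where $Q$ is smooth and $O(|b|^2)$. Solve $b+Q(p,b)=e(p)$ by the implicit function theorem. The resulting map $\psi$ is $C^1$-close to the identity. ∎

**Lemma 3.** *In each piece, $V^+$ and $V^-$ can be identified with compact Nash manifolds so that $S^\pm$, $G$, and some adapted map $k^+$ on $V^+$ are semialgebraic.*

*Proof.* Suppose first that there is no zero, or that its index is $0$ or $n$. Then each $S^\pm$ is empty or is a round spherical component, and Nash's theorem for the other components suffices. So assume $0<q<n$.

*(a) The top.* By the Nash–Tognoli theorem, identify $V^+$ with a nonsingular algebraic set in $\mathbb R^N$, $N>2n$. Choose an adapted $k$ such that $j_k$ vanishes identically on no component, and approximate it by a polynomial map $k^+$.

Near $S^+$ we have $k^+(p)=\varphi_{s(p)}(\psi p)$ with $\psi$ close to the identity. After shrinking this neighbourhood, $\psi$ extends to a diffeomorphism of $V^+$. Changing the identification by $\psi$ makes $k^+$ adapted.

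The function $j_{k^+}$ is regular. So it equals $w_0/w_1$, with $w_0,w_1$ polynomials and $w_1$ nowhere zero on $V^+$. Its zero set $\Sigma$ is compact, nowhere dense, and disjoint from $S^+$.

Let $\rho^+$ be the sum of the squares of generators of the ideal of $V^+$. It vanishes exactly on $V^+$, with positive definite normal Hessian. The polynomial $w=w_0^2+\rho^+$ has zero set $\Sigma$ in $\mathbb R^N$, and $w=w_1^2j_{k^+}^2$ on $V^+$.

*(b) A smooth model of the bottom.* By the relative Whitney theorem, embed $V^-$ in $\mathbb R^N$ so that $G$ is the identity near $\Sigma$. Then $V^-$ and $V^+$ coincide in a neighbourhood of $\Sigma$ in $\mathbb R^N$.

Choose a smooth function $s$ on $V^+\setminus S^+$ that vanishes near $\Sigma$ and satisfies $\varphi_{s(p)}k^+(p)=Gp$ near $S^+$, in Morse coordinates. The formula
$$k^-(Gp)=\varphi_{s(p)}k^+(p)\tag{10}$$
extends to an adapted map on $V^-$. The function $j_{k^-}$ vanishes exactly on $\Sigma$ and equals $j_{k^+}$ near $\Sigma$. Hence $w|V^-$ is a smooth multiple of $j_{k^-}^2$.

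*(c) Relative Nash approximation.* We claim that there are arbitrarily $C^1$-small smooth maps $a:V^-\to\mathbb R^N$ such that $\iota(p)=p+w(p)a(p)$ embeds $V^-$ onto a Nash manifold $V'$. The proof is a relative form of Nash's argument.

Patch $\rho^+$ with the squared distance to $V^-$. This gives a function $\rho\ge0$ near $V^-$ that vanishes on $V^-$, has positive definite normal Hessian, and equals $\rho^+$ near $\Sigma$. Thus $\rho=\rho^++w^2c$ with $c$ smooth. Approximate $c$ in $C^\infty$ by a polynomial $c'$, and put $\rho'=\rho^++w^2c'$.

Let $\Pi'$ be the spectral projection of $\operatorname{Hess}\rho'$ for its $N-n+1$ largest eigenvalues. In a small semialgebraic neighbourhood of $V^-$, the equation $\Pi'\nabla\rho'=0$ defines a semialgebraic set $V'$.

Write points as $p+\nu$, with $\nu$ normal to $V^-$ at $p$, and project the equation to that normal space. It becomes an equivalent equation $E(p,\nu)=0$. For $c'=c$ its only solution is $\nu=0$, where $\partial_\nu E$ is the invertible normal Hessian. So for $c'$ close to $c$, the set $V'$ is the graph of a small smooth normal field $\nu(p)$.

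On $V^-$ we have $\nabla\rho'=\nabla(w^2(c'-c))$. Hence $E(p,0)$ is $w$ times a small smooth map. Write $E(p,\nu)=E(p,0)+E_1(p,\nu)\nu$, with $E_1$ smooth and invertible. It follows that $\nu=wa$ with $a$ small, as claimed.

*(d) Restoring the relation (10).* Since $k^-=k^+$ near $\Sigma$, we can write $k^-=k^++wb$ on $V^-$ with $b$ smooth. Approximate $b$ by a polynomial map $b'$, and put $k'=k^++wb'$.

Then $k'\iota-k^-$ is $w$ times a $C^1$-small map, hence $j_{k^-}^2$ times a $C^1$-small map. Lemma 2 gives $k'\iota(p)=\varphi_{s(p)}k^-(\psi p)$ for a new $s$ and $\psi$. Identify $V^-$ with $V'$ by $\iota\psi^{-1}$. By (10), the point $k'(Gp)$ now lies on the $\varphi$-orbit of $k^+(p)$. Moreover $j_{k'}(Gp)\ne0$ for $p\notin\Sigma$.

*(e) Semialgebraicity.* The set
$$\{(p,p',\lambda)\in V^+\times V'\times(0,\infty):\ \varphi_{\log\lambda}k'(p')=k^+(p),\ j_{k'}(p')\ne0\}$$
is semialgebraic. Its fibres over $V^+$ are discrete, so it has dimension at most $n-1$. Since $\Sigma$ is nowhere dense, the closure of its projection to $V^+\times V'$ contains the graph of $G$.

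The sphere $S^+$ is open and closed in $\{u\circ k^+=0\}$, so it is semialgebraic. Over each open cell of a suitable finite decomposition of $V^+\setminus S^+$, the closure above is a finite disjoint union of continuous semialgebraic graphs. By continuity, $G$ coincides with one of them on that cell. Taking closures shows that $G$ is semialgebraic. So is $S^-$, the complement of its image. ∎

The manifold $V$ now has two Nash structures, one from the tops of the pieces and one from the bottoms. Approximate the identity by a Nash diffeomorphism $\psi$ from the second structure to the first. This is done by polynomial approximation followed by nearest-point projection.

Realize the first structure as $V\subset\mathbb R^N$. The return map $F=\psi G$ of $X_\psi$ and all the stable and unstable spheres of $X_\psi$ are then semialgebraic.

### 4.3. Transversality within one algebraic family

Let $\pi$ be the nearest-point retraction of a small semialgebraic tube onto $V$. Let $\gamma\in GL_{N+1}(\mathbb R)$ act projectively on $\mathbb R^N$. For $\gamma$ near $1$, the map $\psi_\gamma=\pi\gamma|V$ is a Nash diffeomorphism close to the identity.

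**Lemma 4.** *Let $S,S'\subset V$ be Nash submanifolds. For $\gamma$ near $1$ and outside a countable union of proper algebraic subsets, the following hold wherever the maps are defined.*

1. *Every map $(\psi_\gamma F)^k\psi_\gamma|S$, $k\ge0$, is transverse to $S'$.*
2. *Every fixed point of $(F\psi_\gamma)^k$, $k\ge1$, is nondegenerate.*

Part 2 is analogous to a theorem of Kaloshin for polynomial maps [Ka]. Our proof uses the classical degeneration of the diagonal of a flag variety into products of Schubert varieties. It also uses Kleiman's theorem [Kl]: in a complex homogeneous variety, a general translate of one smooth subvariety is transverse to another. Singular subvarieties are treated by stratifying them.

*Proof.* Fix $k$ and put $H=F\pi$. For each part we place the bad parameters in a Zariski closed subset of $GL_{N+1}(\mathbb C)$. We then show that this subset does not contain all the elements
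$$\gamma_\varepsilon=\alpha\, m_\varepsilon\,\beta^{-1},\qquad m_\varepsilon=\operatorname{diag}(1,\varepsilon^{-1},\dots,\varepsilon^{-N}),$$
where $\alpha,\beta$ are general. This suffices because real matrices are Zariski dense.

*Part 1.* Let $\mathcal F=\mathbb PT^*\mathbb {CP}^N$ be the variety of point–hyperplane flags. It has dimension $d=2N-1$. Consider the following complex Zariski closures:

- $A\subset\mathcal F$, of the conormal directions to $S$ in $\mathbb R^N$;
- $B\subset\mathcal F$, of the conormal directions to $\pi^{-1}S'$;
- $\Lambda\subset\mathcal F^2$, of the pairs $\bigl((z,[H^*\eta]),(Hz,[\eta])\bigr)$ with $H^*\eta\ne0$.

The underlying real sets are semialgebraic. Hence $\dim A,\dim B\le N-1$ and $\dim\Lambda\le d$.

Suppose transversality fails along $p_0\in S$, $p_j=H(\gamma p_{j-1})$. Pull back a covector on $V$ that witnesses the failure. All its pullbacks are nonzero, because $F$ and $\psi_\gamma$ are local diffeomorphisms of $V$. We obtain flags $y_j$ over $p_j$ with
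$$y_0\in A,\qquad(\gamma y_{j-1},y_j)\in\Lambda\quad(1\le j\le k),\qquad\gamma y_k\in B.\tag{11}$$
Since $\mathcal F$ is projective, the set of complex $\gamma$ for which (11) has a solution is Zariski closed.

Let $\mathcal Z\subset\mathcal F^2$ be the fibre at $\varepsilon=0$ of the closure of $\{(\varepsilon,y,m_\varepsilon y):\varepsilon\ne0\}$. Then $\dim\mathcal Z\le d$. There are two opposite unipotent triangular groups, defined by $m_\varepsilon bm_\varepsilon^{-1}\to1$ and by $m_\varepsilon^{-1}bm_\varepsilon\to1$. The first preserves $\mathcal Z$ when it acts on the first factor alone, because
$$(by,m_\varepsilon by)=\bigl(by,(m_\varepsilon bm_\varepsilon^{-1})m_\varepsilon y\bigr).$$
Likewise the second preserves $\mathcal Z$ when it acts on the second factor alone. Each group has finitely many orbits on $\mathcal F$. So $\mathcal Z$ is a finite union of products $O\times O'$ of orbits, with $\dim O+\dim O'\le d$.

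Suppose (11) is solvable for all $\gamma_\varepsilon$. Along a sequence $\varepsilon\to0$, each pair $(y_j,\gamma_\varepsilon y_j)$ converges to a point of $\beta O_j\times\alpha O_j'$, for such a product $O_j\times O_j'$. Thus $A$ meets $\beta O_0$, $\Lambda$ meets $\alpha O'_{j-1}\times\beta O_j$, and $B$ meets $\alpha O_k'$. Kleiman's theorem gives
$$\dim O_0\ge N,\qquad\dim O'_{j-1}+\dim O_j\ge d,\qquad\dim O_k'\ge N.$$
Adding these inequalities gives $(k+1)d\ge kd+2N$, a contradiction.

*Part 2.* Let $\mathcal G\subset(\mathbb{CP}^N)^2$ be the Zariski closure of the graph of $H$. It has pure dimension $N$. Put
$$Q_\gamma=\{(z_j,p_j)_{j\in\mathbb Z/k}:\ z_{j+1}=\gamma p_j\}.$$
Call $\gamma$ bad if, at some point of $\mathcal G^k\cap Q_\gamma$, the two Zariski tangent spaces share a nonzero vector. By projectivity this is a Zariski closed condition. A degenerate fixed point of $(F\psi_\gamma)^k$ makes $\gamma$ bad.

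Let $O_i\subset\mathbb{CP}^N$ consist of the points whose last nonzero coordinate has index $i$. Let $O_i'$ consist of those whose first nonzero coordinate has index $i$. Their dimensions are $i$ and $N-i$. Every limit of pairs $(p,m_\varepsilon p)$ lies in some $O_i\times O'_{i'}$ with $i\le i'$.

By Kleiman's theorem, $\mathcal G$ meets $\alpha O'_{i'}\times\beta O_l$ only if $i'\le l$. When $i'=l$, it does so transversally and only at smooth points.

Suppose all $\gamma_\varepsilon$ are bad, and take a limit of the offending points. Its indices satisfy $i_j\le i_j'\le i_{j+1}$ cyclically, so they all equal some $i$. In the charts where the $i$-th coordinates are $1$, the graph $z=m_\varepsilon p$ is given by
$$z^{(l)}=\varepsilon^{i-l}p^{(l)}\quad(l<i),\qquad p^{(l)}=\varepsilon^{l-i}z^{(l)}\quad(l>i).$$
It converges locally in $C^1$ to $O_i\times O_i'$. So near the limit point, $Q_{\gamma_\varepsilon}$ converges in $C^1$ to $(\alpha O_i'\times\beta O_i)^k$. This manifold is transverse to $\mathcal G^k$ and has complementary dimension, which contradicts badness for small $\varepsilon$. ∎

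Apply Lemma 4 to all pairs of unstable and stable spheres of $X_\psi$. We obtain $\gamma$ arbitrarily close to $1$ such that $X'=X_{\psi_\gamma\psi}$ is admissible.

### 4.4. Counting

We use two standard bounds.

- A subset of $\mathbb R^\nu$ defined by a Boolean formula in $s$ polynomials of degree at most $e$ has at most $C_e^{s+\nu}$ connected components [BPR, Chapter 7].
- By Crofton's formula, the $q$-volume of a semialgebraic set of dimension at most $q$ in a fixed ball is bounded by a constant times the largest number of its points on a generic affine plane of codimension $q$.

The return map of $X'$ is one fixed semialgebraic map. Its orbit segments of length $k$ are therefore described by $O(k)$ polynomials of bounded degree in $O(k)$ variables. Instantons and closed trajectories correspond to isolated solutions. So at most $e^{C(k+1)}$ of them have length $k$.

Fix a zero $x$ of index $q\ge1$. Let $A_k\subset V$ be the $k$-th image of its unstable sphere. An affine section of $A_k$ is the projection of a set of the kind just described. Hence $\operatorname{Vol}_{q-1}A_k\le e^{C(k+1)}$.

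Next consider the flow-out of $A_k$ up to its next return to $V$. Up to a fixed diffeomorphism of each piece, we may use the flow of $X$.

- Outside a fixed small semialgebraic neighbourhood of the stable spheres, the return time is bounded. This part of the flow-out has volume at most $C\operatorname{Vol}_{q-1}A_k$.
- Inside that neighbourhood, the flow-out lies in a Morse chart, in a bounded part of $\{\varphi_{\log\lambda}k^+(p):p\in A_k,\ \lambda>0\}$. This set has dimension at most $q$ and is again a projection of the kind above. So this part has volume at most $e^{C(k+1)}$.

Each crossing of a collar of $V$ lowers $h_x$ by at least a fixed positive amount, and contributes as much to $-\omega(\sigma)$. Summing over $k\le C(L+1)$ proves EG and the trajectory bound. ∎

## 5. Proof of Theorem C

Small oscillations are known to produce fast growth of *unsigned* intersection numbers, as in the work of Kozlovskii and Rosales-González on Arnold's problem. Here we obtain *signed* counts by twisting the boundary of a stable disc around the turns of a spiral.

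### 5.1. The local model

On $\mathbb R/\mathbb Z\times\mathbb R\times\mathbb R^{n-2}$, with coordinates $(\theta,a,b)$ and $|a|,|b|<10$, put
$$F=|b|^2-a^2,\qquad X=\partial_\theta+a\partial_a-b\partial_b,\qquad\Sigma_\pm=\{F=\pm1\}.$$
The circle $\mathcal C=\{a=b=0\}$ is a hyperbolic closed orbit, and $XF<0$ off $\mathcal C$. Since $n\ge4$, we can write $b=(b_1,b'')\in\mathbb C\times\mathbb R^{n-4}$.

Let $r(s)=(e^{2s}-1)^{-1/2}$ and consider the arc
$$A=\{\theta=0,\ b=(\sqrt{1+a^2},0),\ |a|\le r(1)\}\subset\Sigma_+.$$
Use $(\theta,b)$ as coordinates on $\Sigma_-\cap\{a>0\}$. The point of $A$ with $a=r(s)$ reaches $\Sigma_-$ at time $s$. So the trace of $A$ in this part of $\Sigma_-$ is a spiral, with turns
$$A_k=\{b=(r(k+\theta),0),\ 0\le\theta<1\},\qquad k\ge1.$$

**Lemma 5.** *For any integers $a_k$ there is a smoothly embedded closed $(n-2)$-disc $D\subset\Sigma_-\cap\{a>0,\ 0<\theta<1\}$ such that each $A_k$ misses $\partial D$ and meets $D$ transversally, with intersection number $a_k$.*

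*Proof.* Choose disjoint intervals of length $1/(4k^2)$ in $(\frac14,\frac34)$. On the $k$-th interval, let $\chi_k$ be a rescaled copy of a fixed bump function with values in $[0,1]$ and a plateau at height $1$. Let $\lambda_k$ rise smoothly from $0$ to $1$ within the plateau, with $\lambda_k'>0$ where $0<\lambda_k<1$. Put
$$c(\theta)=\sum_k\chi_k(\theta)\Bigl(r(k+\theta)+i\varepsilon_ke^{2\pi ia_k\lambda_k(\theta)}\Bigr).$$
The first terms have $C^j$-norm $O(k^{2j}e^{-k})$. If the $\varepsilon_k>0$ decrease fast enough, then $c$ is smooth and $|c|<1$. We also require $\varepsilon_k<|r(k+\theta)-r(j+\theta)|$ for all $j\ne k$ and $0\le\theta\le1$.

Take a smooth closed $(n-2)$-disc
$$D_0\subset\{0<\theta<1,\ b_1\in[-2,0],\ |b''|\le1\}$$
whose interior contains $[\frac14,\frac34]\times[-1,0)\times\{0\}$. Let $D$ be its image under $b_1\mapsto b_1+c(\theta)$. Then $A_j$ meets $D$ exactly where $c(\theta)$ is real and at least $r(j+\theta)$. For a suitable coorientation of $D$, the sign of such a point is that of $\operatorname{Im}c'(\theta)$.

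On the $k$-th interval, $c$ is real and nonzero at exactly $2|a_k|$ points, all of them simple zeros of $\operatorname{Im}c$. At $|a_k|$ of them, $c=r(k+\theta)+\varepsilon_k$ and the sign is that of $a_k$. At the others, $c=r(k+\theta)-\varepsilon_k$ and the sign is opposite.

So this interval contributes no points to $A_j\cap D$ for $j<k$. Its signed contribution is $a_k$ for $j=k$, and $0$ for $j>k$. All intersection points are interior to $D$. ∎

We also use a property of the standard birth of a pair of zeros $y,z$ of indices $2,1$, joined by a single transverse trajectory.

- In a level just above the pair, $W_z^+$ is the interior of a smoothly embedded closed $(n-2)$-disc whose boundary is the trace of $W_y^+$.
- In a level just below the pair, $W_y^-$ is the interior of a smooth closed arc whose endpoints are the trace of $W_z^-$.

Indeed, between the two zeros these manifolds are a sphere and a circle meeting transversally in one point. In polar coordinates the passage by a zero is $(\rho e,e')\leftrightarrow(e,\rho e')$, where $\rho=|u||v|$, $e=u/|u|$ and $e'=v/|v|$. It replaces the intersection point by its sphere of directions.

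By the disc theorem, this disc or arc is ambient isotopic to any embedded disc of the same dimension in the same component of the level. Such an isotopy is realized by changing the field in a collar, keeping $XF<0$.

### 5.2. Proof of part 1

Choose an embedded loop with trivial normal bundle on which $\xi$ takes a value $-\ell<0$. Such a loop exists: if necessary, traverse a loop twice and perturb it. Place the model along this loop.

Extend $F$ to $M$ so that its other critical points are nondegenerate, with distinct nonzero critical values. After rescaling $F$ and $(a,b)$, we may assume that these values lie outside $[-2,2]$ and that the model is valid for $|a|,|b|<10$. Extend $X$ so that it is standard in Morse charts for $F$, with $XF<0$ off the critical set.

Create a pair $(x,x')$ of indices $2,1$ in $\{1<F<2\}$, and arrange that its arc in $\Sigma_+$ is $A$. Create a pair $(y,z)$ of indices $2,1$ in $\{-2<F<-1\}$, and arrange that its disc in $\Sigma_-$ is $D$. The only trajectories between these four zeros are the two created by the births and those from $x$ to $z$ given by Lemma 5. All are transverse.

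The remaining transversality is obtained without changing $X$ on $\{|F|\le2\}$, by Sard's theorem. First treat the zeros with $F<-2$ in descending order. Perturb $X$ just above each, so that its stable sphere is transverse to all unstable manifolds. Then treat the zeros with $F>2$ in ascending order. Perturb $X$ just below each, so that its unstable sphere is transverse to all stable manifolds.

The only closed trajectories are the covers of $\mathcal C$, and they are nondegenerate. Choose $\omega_0\in\xi$ equal to $-\ell\,d\theta$ near $\mathcal C$ and to $0$ near the zeros. For large $K$, the form $\omega=\omega_0+K\,dF$ is Lyapunov. So $(X,\omega)$ is admissible.

In the model write $\omega=-\ell\,d\theta+d\phi$, and split an instanton through $A_k$ into three parts.

- From $x$ to $p\in A$, the integral of $\omega$ is $\phi(p)$ plus a constant.
- From $p$ to $p'=(\theta,b)\in D$, it is $-\ell(k+\theta)+\phi(p')-\phi(p)$.
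- From $p'$ to $z$, it is $\ell\theta-\phi(p')$ plus a constant.

The constants do not depend on the instanton, because $\omega$ is closed and the interiors of $A$ and $D$ are connected. The total is $-c_0-k\ell$. With a suitable orientation of $W^-_x$, Lemma 5 gives the stated series. ∎

### 5.3. Proof of part 2

Start with a coordinate projection of $T^{n-1}$ to a circle, and create a pair of critical points of indices $1$ and $2$. Pull this function back to a circle-valued function $F$ on $T^n=\mathbb R/\mathbb Z\times T^{n-1}$. Its regular levels are connected.

Let $X$ be $\partial_\theta$ plus a standard descending field on $T^{n-1}$. The critical circles $\mathcal C$ and $\mathcal C'$, of indices $1$ and $2$, are hyperbolic closed orbits. After rescaling, $\mathcal C$ has the model neighbourhood, and there is no other critical value in the arc $[-2,2]$.

Create one pair $(y,z)$ just below $\Sigma_-$, with disc $D$ from Lemma 5 for $a_k=k!$. Move the arc of this same pair so that it avoids the points that converge to $\mathcal C'$ before reaching $\Sigma_+$. It then flows to an embedded arc in $\Sigma_+$. Move that arc to $A$.

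The trajectories between zeros that meet $\Sigma_-$ at most once are the one created by the birth and those given by Lemma 5. Every other trajectory between zeros meets $\Sigma_-\setminus D$. So does every closed trajectory other than the covers of $\mathcal C$ and $\mathcal C'$.

The Kupka–Smale argument makes a trajectory transverse, or nondegenerate, by perturbing near any one of its points. It therefore applies in the Fréchet space of perturbations that vanish outside a thin flow collar just below $\Sigma_-\setminus D$. A small generic perturbation in this space gives all transversality and nondegeneracy conditions. It does not affect the trajectories between zeros that meet $\Sigma_-$ at most once.

As in part 1, there is a Lyapunov form in the class of $-d\theta+K\,dF$ for large $K$. Choose $K$ so that the period of $K\,dF$ is irrational. Then instantons with different numbers of crossings of $\Sigma_-$ have different exponents. So $I_{y,z}$ contains the terms $\pm k!\,e^{-(c_0+k)t}$, and it diverges for every $t$.

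The complex $C(X)$ consists of the single nonzero entry $I_{y,z}$, so it is acyclic. Hence $C(X_0)$ is acyclic too, and $\tau(U)$ is the quotient of their torsions. The entries of $\delta_0$ are finite sums. By (F4), $I_{y,z}$ is therefore $\exp(\pm Z_X)$ times a quotient of finite sums.

Suppose $Z_X$ converged for some $t$. By (9) it has only polynomially many exponents below $L$, so it would converge absolutely for large $t$. Then $I_{y,z}$ would converge for large $t$, a contradiction. ∎

## References

- [AM] M. Artin, B. Mazur, *On periodic points*, Ann. of Math. 81 (1965).
- [BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
- [BH04] D. Burghelea, S. Haller, *Laplace transform, dynamics and spectral geometry*, arXiv:math/0405037.
- [BH08] D. Burghelea, S. Haller, *Dynamics, Laplace transform and spectral geometry*, J. Topol. 1 (2008). Numbering follows arXiv:math/0508216.
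- [BPR] S. Basu, R. Pollack, M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed., Springer, 2006.
- [BZ] J.-M. Bismut, W. Zhang, *An extension of a theorem by Cheeger and Müller*, with an appendix by F. Laudenbach, Astérisque 205 (1992).
- [HL] M. Hutchings, Y.-J. Lee, *Circle-valued Morse theory, Reidemeister torsion, and Seiberg–Witten invariants of 3-manifolds*, Topology 38 (1999).
- [HM] F. R. Harvey, G. Minervini, *Morse Novikov theory and cohomology with forward supports*, Math. Ann. 335 (2006).
- [Hu] M. Hutchings, *Reidemeister torsion in generalized Morse theory*, Forum Math. 14 (2002).
- [Ka] V. Kaloshin, *An extension of the Artin–Mazur theorem*, Ann. of Math. 150 (1999).
- [Kl] S. Kleiman, *The transversality of a general translate*, Compositio Math. 28 (1974).
- [P1] A. Pajitnov, *The incidence coefficients in the Novikov complex are generically rational functions*, arXiv:dg-ga/9603006.
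- [P2] A. Pajitnov, *Incidence coefficients in the Novikov complex for Morse forms: rationality and exponential growth properties*, arXiv:dg-ga/9604004.
- [P3] A. Pajitnov, *Counting closed orbits of gradients of circle-valued maps*, arXiv:math/0104273.
- [Sch] D. Schütz, *One parameter fixed point theory and gradient flows of closed 1-forms*, K-Theory 25 (2002); arXiv:math/0104245.
- [Tu] V. Turaev, *Introduction to Combinatorial Torsions*, Birkhäuser, 2001.
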